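\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Eff}{\mathbf{Eff}}
\newcommand{\RT}{\mathbf{RT}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Util}{\widetilde{U}}
\newcommand{\mono}{\rightarrowtail}
\newdir{ >}{{}*!/-10pt/@{>}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Strongly complete small categories in realizability toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{effective topos, small complete category, impredicative universe, realignment, stack completion}

\begin{abstract}
  We show that the effective topos, and every other nontrivial realizability topos, contains an internal category that is strongly complete and is not a preorder.
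  It comes from a universe that classifies all families of modest sets by strict pullback, and whose classifying maps extend along arbitrary monomorphisms.
  We also show that in any elementary topos this extension property can be obtained from descent and a generic family, and that the discrete objects of the effective topos have no generic family.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A \emph{small complete category} has only a set of morphisms, and yet has limits of all set-indexed diagrams.
Freyd noticed that in classical mathematics any such category is a preorder~\cite{freyd}.
Because his argument uses excluded middle, it leaves room for more interesting examples among the internal categories of an elementary topos.
The best known is the category of \emph{modest sets} in the effective topos $\Eff$, whose completeness was suggested by Moggi and studied by Hyland~\cite{hyland:small}.

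Such examples are wanted in logic as well as in category theory.
Impredicative type theories, like the polymorphic $\lambda$-calculus and the calculus of constructions, posit a type of types that is closed under products indexed by itself.
Reynolds showed that polymorphism has no naive interpretation in classical sets~\cite{reynolds}, and Pitts showed that it does have one in suitable toposes~\cite{pitts}.
A small complete full subcategory gives the most direct interpretation possible, in which a polymorphic product is simply a product.

Inside a topos, however, completeness can mean two things.
An internal category is \emph{weakly complete} if every family of diagrams has a family of limits once its index object is replaced by a cover.
It is \emph{strongly complete} if no cover is needed, so that taking limits is an internal functor.
Type theory calls for the strong notion, since a product of types has to be named by a term.
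The usual category of modest sets is strongly complete over the \emph{assemblies}, a subcategory of $\Eff$ which is not a topos.
In $\Eff$ itself it is only weakly complete, as was found by Hyland, Robinson, and Rosolini~\cite{hrr,robinson}; they also established weak completeness for the larger category of \emph{discrete objects}.
Thus one has had to choose between strong completeness and a subobject classifier.
To my knowledge, it has remained open since that work whether any topos contains a strongly complete small category other than a preorder.

Homotopy type theory has met a difficulty of the same shape: fibrations are easy to classify up to homotopy, and hard to classify by strict pullback.
The remedy, due to Voevodsky~\cite{kl} and developed by Shulman~\cite[\S\S2--3]{shulman}, is to ask for more than classification.
One requires that a partially defined classifying map always extend along a monomorphism, so that the universe is an acyclic fibration over the stack of families to be classified.
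Shulman produces such a universe by a small object argument.
Gratzer, Shulman, and Sterling~\cite{gss} adapted this to all Grothendieck toposes, and call the extension property \emph{realignment}.
Their construction uses transfinite colimits, which $\Eff$ does not have.

In this paper we answer the question above affirmatively, and also solve the same extension problem without colimits.
Every nontrivial realizability topos contains a strongly complete small category that is not a preorder (Theorem~\ref{thm:main}).
In $\Eff$, its objects are the modest \emph{subobjects of the codiscrete object} $\nabla\mathbb{N}$, in place of the customary subquotients of the natural numbers.

The method gives two further results.
First, in any elementary topos, a class of maps that satisfies descent and has a generic member also has one satisfying realignment (Theorem~\ref{thm:elementary}).
The proof is constructive, and applies beyond the Grothendieck toposes treated in~\cite{gss}.
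Second, the discrete objects of $\Eff$ have no generic family at all (Theorem~\ref{thm:discrete}).
So the two weakly complete categories of~\cite{hrr} behave differently, and $\Eff$ violates Lawvere's axiom that stack completions of small categories be small~\cite{bunge}.

\begin{rmk}
  We do not claim that the usual internal category of partial equivalence relations is strongly complete.
  Our category is weakly equivalent to it, and the whole difference lies in the object of objects.
  Also, apart from Theorem~\ref{thm:elementary} and the lemma preceding it, our constructions of universes use the axiom of choice for ordinary sets.
  No large cardinals are needed.
\end{rmk}

Much of the argument has nothing to do with realizability, and we present that part first.
In \S\ref{sec:plan} we describe what has to be proved, and recall the extension property.
In \S\ref{sec:universes} we give two constructions of universes with this property, and in \S\ref{sec:poly} we derive strong completeness.
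We specialize to modest sets in \S\ref{sec:modest}, which finishes the proof of the main theorem.
Finally, \S\ref{sec:stacks} considers other internal categories, including the discrete objects.

As for notation, $\cE$ is always an elementary topos, $PX$ is a power object, and a \emph{cover} is an epimorphism.
We use the internal language freely, writing $D_b$ for the fiber of a map $D\to B$ over $b:B$.

\section{On proofs of completeness}
\label{sec:plan}

Any map $p\colon \Util\to U$ in $\cE$ determines a \emph{full internal subcategory} $\bC(p)$.
Its object of objects is $U$, and its arrows from $u$ to $v$ are the functions $\Util_u\to\Util_v$.
The \emph{externalization} of an internal category $\bC$ is the fibration over $\cE$ whose fiber at $B$ consists of the maps $B\to\bC_0$ and $B\to\bC_1$.
The externalization of $\bC(p)$ is equivalent to the full subfibration of the codomain fibration on the pullbacks of $p$ (see~\cite[Ch.~7]{jacobs}).

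A fibration is \emph{complete} if its fibers have finite limits, preserved by reindexing, and all reindexing functors have right adjoints satisfying the Beck--Chevalley condition.
An internal category is \textbf{strongly complete} if its externalization is complete.

In practice, the class of maps that can be shown to be closed under limits is not the class of pullbacks of a given map $\pi\colon E\to V$, but a larger one.
Let $\Loc(\pi)$ consist of the maps $f\colon D\to B$ such that $q^*f$ is a pullback of $\pi$ for some cover $q\colon B'\to B$.
This class is stable under pullback, and satisfies \emph{descent}: if $q$ is a cover and $q^*f$ belongs to it, then so does $f$.
It also has an internal description.
Let $T\to B$ be the object of triples $(b,v,\theta)$ with $\theta\colon D_b\cong E_v$.
Then $q^*f$ is a pullback of $\pi$ exactly when $q$ lifts to $T$, so $f\in\Loc(\pi)$ exactly when $T\to B$ is a cover, that is, when
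\begin{equation}\label{eq:loc}
  \forall b:B.\ \exists v:V.\ D_b\cong E_v.
\end{equation}

The construction of a strongly complete category now falls into two steps.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item Find a map $\pi$ such that $\Loc(\pi)$ is closed under finite limits in each slice, and under dependent products along arbitrary maps.\label{c1}
\item Find a map $p\in\Loc(\pi)$ that is \emph{generic}, meaning that every member of $\Loc(\pi)$ is a pullback of $p$.\label{c2}
\end{enumerate}
Step~\ref{c1} by itself makes $\bC(\pi)$ weakly complete, and for modest sets it is known.
The problem is step~\ref{c2}.
Our universes will also meet a stronger requirement, taken from~\cite[\S2]{shulman}.
\begin{enumerate}[label=(\arabic*$'$),leftmargin=*,start=2]
\item For every $f\colon D\to B$ in $\Loc(\pi)$ and every monomorphism $i\colon A\mono B$, each pullback square from $i^*f$ to $p$ extends to a pullback square from $f$ to $p$:\label{c2p}
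  \[\xymatrix@-.7pc{
    i^*D \ar[rr] \ar[dd] \ar[dr] && \Util \ar[dd]^p\\
    & D \ar[dd]^(.3){f} \ar@{-->}[ur] \\
    A \ar'[r][rr] \ar@{ >->}[dr]_i && U\\
    & B \ar@{-->}[ur]
  }\]
\end{enumerate}
When $A$ is initial, this says that $p$ is generic.
Condition~\ref{c2p} is a kind of injectivity, and we will build $U$ out of injective objects.
A topos has plenty of these even when it has few colimits.

\section{Constructing universes}
\label{sec:universes}

Voevodsky's universe~\cite{kl} classifies fibrations whose fibers have been well-ordered.
The orderings remove the automorphisms that obstruct strict classification, and~\ref{c2p} amounts to the fact that they can be extended.
We will use a simpler rigidifying structure in the same way.
A \textbf{labeling} of $f\colon D\to B$ in an object $L$ is a map $\ell\colon D\to L$ such that $(f,\ell)\colon D\to B\times L$ is monic.

Fix $\pi\colon E\to V$.
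For any object $L$, define
\[ U_L=\{\,S:PL \mid \exists v:V.\ S\cong E_v\,\},\qquad
   \Util_L=\{\,(S,l):U_L\times L\mid l\in S\,\}, \]
and let $p_L\colon\Util_L\to U_L$ be the projection.

\begin{lem}\label{thm:labels}
  The map $p_L$ lies in $\Loc(\pi)$.
  It satisfies~\ref{c2p} if and only if, for every $f\colon D\to B$ in $\Loc(\pi)$ and every $i\colon A\mono B$, each labeling of $i^*f$ in $L$ extends to a labeling of $f$ in $L$.
\end{lem}
\begin{proof}
  The first claim is immediate from~\eqref{eq:loc}.
  By the universal property of $PL$, a pullback square from $f$ to the membership family over $PL$ is the same as a monomorphism $D\to B\times L$ over $B$, that is, a labeling.
  If $f\in\Loc(\pi)$, then by~\eqref{eq:loc} the map $B\to PL$ in such a square factors through $U_L$.
  So labelings of $f$ correspond bijectively to pullback squares from $f$ to $p_L$.
  This correspondence commutes with restriction along $i$, which gives the second claim.
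\end{proof}

Our first construction works in any topos, and shows that the only obstruction to~\ref{c2p} is one of size.

\begin{thm}\label{thm:elementary}
  For a map $\pi$ in an elementary topos, the following are equivalent.
  \begin{enumerate}[label=(\roman*)]
  \item Some member of $\Loc(\pi)$ satisfies~\ref{c2p}.\label{e1}
  \item Some member of $\Loc(\pi)$ is generic.\label{e2}
  \item There is an object $K$ in which every member of $\Loc(\pi)$ has a labeling.\label{e3}
  \end{enumerate}
\end{thm}
\begin{proof}
  We have seen that~\ref{e1}$\Rightarrow$\ref{e2}.
  For~\ref{e2}$\Rightarrow$\ref{e3}, note that the top map of a pullback square from $f$ to $p\colon\Util\to U$ is a labeling of $f$ in $\Util$.

  Assume~\ref{e3}.
  Write $\top:PK$ for the maximal subobject of $K$, and let
  \[ L=\{\,X:PPK\mid \top\in X\,\}. \]
  We verify the condition of Lemma~\ref{thm:labels}.
  Let $f\colon D\to B$ be in $\Loc(\pi)$, let $i\colon A\mono B$, and let $\ell$ be a labeling of $i^*f$ in $L$.
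  By assumption $f$ has a labeling $j$ in $K$.
  For $d:D$, write $\alpha(d)$ for the truth value of $f(d)\in A$, so that $\ell(d)$ is defined when $\alpha(d)$ holds.
  Put
  \begin{align*}
    t(d)&=\{\,k:K\mid k=j(d)\ \vee\ \alpha(d)\,\},\\
    \ell'(d)&=\{\,z:PK\mid z=\top\ \vee\ z=t(d)\ \vee\ (\alpha(d)\wedge z\in\ell(d))\,\}.
  \end{align*}
  This defines a map $\ell'\colon D\to L$.
  If $\alpha(d)$ holds, then $t(d)=\top$, and since $\top\in\ell(d)$ we have $\ell'(d)=\ell(d)$.
  Thus $\ell'$ extends $\ell$.

  To see that $\ell'$ is a labeling, suppose $f(d)=f(d')$ and $\ell'(d)=\ell'(d')$, and write $\alpha$ for the common value of $\alpha(d)$ and $\alpha(d')$.
  Since $t(d)\in\ell'(d')$, either $t(d)=\top$, or $t(d)=t(d')$, or $\alpha$ holds.
  In the first two cases $j(d')\in t(d)$.
  So in all cases, either $j(d)=j(d')$ or $\alpha$ holds.
  If $j(d)=j(d')$, then $d=d'$ because $j$ is a labeling.
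  If $\alpha$ holds, then $\ell(d)=\ell(d')$, and $d=d'$ because $\ell$ is a labeling.
\end{proof}

A pullback-stable class that satisfies descent and has a generic member $p$ is equal to $\Loc(p)$.
Hence for any universe in the sense of Streicher~\cite{streicher} that satisfies descent, the realignment axiom of~\cite{gss} can be arranged by changing the generic map.

Theorem~\ref{thm:elementary} does not tell us where labelings come from.
For the second construction, suppose that there is a fully faithful functor $\nabla\colon\Set\to\cE$ with a left exact left adjoint $\Gamma$.
Then $\Set$ is the category of sheaves for a Lawvere--Tierney topology on $\cE$, and a monomorphism is dense for this topology just when $\Gamma$ inverts it.
We will use the standard facts that closed monomorphisms are stable under pullback and composition, that closedness can be checked on a cover, and that a dense closed monomorphism is invertible~\cite[A4.3--4]{johnstone}.
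Call a map $f\colon D\to B$ \textbf{separated} if its diagonal $D\to D\times_B D$ is closed.
There is no condition on the object $B$.

\begin{lem}\label{thm:seplabel}
  Let $f\colon D\to B$ be separated, and let $\Lambda$ be a set.
  A map $\ell\colon D\to\nabla\Lambda$ is a labeling of $f$ if and only if its transpose $\Gamma D\to\Lambda$ is injective on each fiber of $\Gamma f$.
\end{lem}
\begin{proof}
  Let $R\mono D\times_B D$ be the kernel pair of $(f,\ell)$, so that $\ell$ is a labeling just when the diagonal $\delta\colon D\to R$ is invertible.
  Now $\delta$ is the pullback of $D\to D\times_B D$ to $R$, hence closed.
  Therefore it is invertible just when $\Gamma\delta$ is.
  Since $\Gamma$ is left exact, this happens just when
  \[ (\Gamma f,\Gamma\ell)\colon\Gamma D\to\Gamma B\times\Gamma\nabla\Lambda \]
  is injective.
  The counit $\Gamma\nabla\Lambda\cong\Lambda$ identifies $\Gamma\ell$ with the transpose of $\ell$.
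\end{proof}

\begin{thm}\label{thm:separated}
  Let $\pi$ be a separated map, and let $\Lambda$ be a set at least as large as every fiber of $\Gamma\pi$.
  Then $p_{\nabla\Lambda}$ satisfies~\ref{c2p} for $\Loc(\pi)$.
\end{thm}
\begin{proof}
  Let $f\colon D\to B$ be in $\Loc(\pi)$, and choose a cover $q$ such that $q^*f$ is a pullback of $\pi$.
  Then $q^*f$ is separated, and hence so is $f$.
  Since $\Gamma$ preserves pullbacks and, being a left adjoint, epimorphisms, every fiber of $\Gamma f$ is in bijection with a fiber of $\Gamma\pi$.

  Now let $i\colon A\mono B$, and let $\ell$ be a labeling of $i^*f$ in $\nabla\Lambda$.
  Then $\Gamma A$ is a subset of $\Gamma B$, and $\Gamma(i^*D)$ is its preimage under $\Gamma f$.
  By Lemma~\ref{thm:seplabel}, $\ell$ amounts to an injection $(\Gamma f)^{-1}(b)\to\Lambda$ for each $b\in\Gamma A$.
  For each of the remaining $b\in\Gamma B$, choose such an injection arbitrarily.
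  Together these form a function $\Gamma D\to\Lambda$, whose transpose is a labeling of $f$ by Lemma~\ref{thm:seplabel}.
  It restricts to $\ell$ by naturality of the adjunction.
  We conclude by Lemma~\ref{thm:labels}.
\end{proof}

The choices in this proof are made in $\Set$, with no regard to the structure of $B$.
This is harmless because the labels lie in a sheaf.
The classifying map $B\to P\nabla\Lambda$, on the other hand, takes values in an object that need not even be separated, and it retains all the information about $f$.

\section{Modeling polymorphism}
\label{sec:poly}

We now check that the two steps of \S\ref{sec:plan} suffice.

\begin{thm}\label{thm:complete}
  If $\pi$ satisfies~\ref{c1} and $p\in\Loc(\pi)$ is generic, then $\bC(p)$ is strongly complete.
  Moreover, for every internal category $\mathbf{J}$, the diagonal $\bC(p)\to\bC(p)^{\mathbf{J}}$ has an internal right adjoint, and the same holds in every slice of $\cE$.
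\end{thm}
\begin{proof}
  The pullbacks of $p$ are exactly the members of $\Loc(\pi)$.
  So the externalization of $\bC(p)$ is equivalent to a full subfibration of the codomain fibration that is closed under finite limits and dependent products.
  Since the codomain fibration of a topos is complete, so is this subfibration.

  For the second statement, let $Z$ be the object of functors $\mathbf{J}\to\bC(p)$.
  The values of the generic functor form a pullback $F\to Z\times\mathbf{J}_0$ of $p$.
  Its limit is the equalizer in $\cE/Z$ of the usual pair of maps
  \[ \textstyle\prod_{j:\mathbf{J}_0}F_j\;\rightrightarrows\;\prod_{u:\mathbf{J}_1}F_{\mathrm{cod}(u)}, \]
  so it lies in $\Loc(\pi)$ and is classified by some map $Z\to U$.
  As $\bC(p)$ is full, the universal property of the limit extends this map to a right adjoint of the diagonal.
  The argument is unchanged if $\mathbf{J}$ depends on a parameter.
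\end{proof}

In type-theoretic terms, $U$ is an impredicative universe.
Given any $g\colon X\to Y$, let $U^g$ denote the object of pairs consisting of $y:Y$ and a function $X_y\to U$.
The product of the generic such family lies in $\Loc(\pi)$, so it is classified by a map $\Pi_g\colon U^g\to U$.

A topos already has one impredicative universe, namely $\Omega$, with $\forall_g\colon\Omega^g\to\Omega$ as its product.
The calculus of inductive constructions asks that its sort of propositions be contained in its sort of sets, with products computed in the same way in both.
Condition~\ref{c2p} provides this, by the argument used for nested universes in~\cite[\S5]{shulman}.

\begin{thm}\label{thm:cumulative}
  Suppose that $\pi$ satisfies~\ref{c1}, that $\Loc(\pi)$ contains all monomorphisms, and that $p\in\Loc(\pi)$ satisfies~\ref{c2p}.
  Then any map $\iota\colon\Omega\to U$ classifying $\mathrm{true}\colon 1\to\Omega$ is monic, and for every $g$ we can choose $\Pi_g$ so that $\Pi_g\circ\iota^g=\iota\circ\forall_g$.
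\end{thm}
\begin{proof}
  If $\iota a=\iota b$, then the subobjects classified by $a$ and $b$ are isomorphic over their common codomain, so $a=b$.
  Thus $\iota$ is monic, and hence so is $\iota^g\colon\Omega^g\to U^g$.
  By the Beck--Chevalley condition, the generic product over $U^g$ restricts along $\iota^g$ to the monomorphism classified by $\forall_g$.
  This is a pullback of $p$ along $\iota\circ\forall_g$, and~\ref{c2p} extends that map to $U^g$.
\end{proof}

\section{Modest maps}
\label{sec:modest}

Let $\cA$ be a partial combinatory algebra with more than one element, and let $\RT(\cA)$ be its realizability topos.
The effective topos is the case where $\cA$ is $\mathbb{N}$ with Kleene application.
An \emph{assembly} is a set each of whose elements is assigned a nonempty set of \emph{realizers} in $\cA$.
A morphism of assemblies is a function $h$ that is \emph{tracked} by some $e\in\cA$, meaning that $e\cdot r$ realizes $h(x)$ whenever $r$ realizes $x$.
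We need the following facts, for which see~\cite{hyland:eff,vanoosten}.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item The global sections functor $\Gamma\colon\RT(\cA)\to\Set$ is left exact and has a fully faithful right adjoint $\nabla$.
  The associated topology is double negation.\label{r1}
\item The separated objects are the assemblies, and $\Gamma$ sends an assembly to its underlying set.
  The inclusion of assemblies preserves finite limits and dependent products.
  The closed subobjects of an assembly correspond to the subsets of its underlying set.\label{r2}
\item An assembly in which each element has exactly one realizer is projective in $\RT(\cA)$, and every object is covered by such an assembly.\label{r3}
\end{enumerate}

Let $V_0$ be $\nabla$ of the set of partial equivalence relations on $\cA$; it is an assembly in which every element of $\cA$ realizes every relation.
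Let $E_0$ be the assembly of pairs $(R,c)$, where $R$ is a partial equivalence relation and $c$ is an equivalence class of $R$, realized by the elements of $c$.
Write $\pi_0\colon E_0\to V_0$ for the projection.
Then $\bC(\pi_0)$ is the usual internal category of modest sets, and we call the members of $\Loc(\pi_0)$ \textbf{modest maps}.

The next two lemmas are in substance from~\cite{hyland:small,hrr}.
We include the short proofs.

\begin{lem}\label{thm:modest}
  A map $f\colon D\to B$ whose codomain is an assembly is modest if and only if $D$ is an assembly and no two distinct elements of a fiber of $f$ have a realizer in common.
\end{lem}
\begin{proof}
  Suppose the condition holds.
  For $b\in B$, let $R_b$ relate $r$ and $r'$ when they realize the same element of the fiber over $b$.
  This is a partial equivalence relation, and $b\mapsto R_b$ is a morphism $B\to V_0$.
  The pullback of $E_0$ along it consists of the pairs $(b,c)$ with $c$ a class of $R_b$, realized by a realizer of $b$ paired with an element of $c$.
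  The evident bijection from $D$ to this pullback is tracked by $r\mapsto\langle e\cdot r,r\rangle$, where $e$ tracks $f$.
  Its inverse is tracked by the second projection.
  So $f$ is a pullback of $\pi_0$.

  Conversely, suppose $q^*f$ is a pullback of $\pi_0$ for a cover $q\colon B'\to B$.
  By~\ref{r3} we may take $B'$ to be an assembly, and then $q^*f$ satisfies the condition because distinct classes are disjoint.
  In particular $q^*f$ is separated, hence so is $f$.
  Since $B$ is separated, both maps in $D\to D\times_B D\to D\times D$ are closed, so $D$ is an assembly.
  If $d$ and $d'$ lie over $b$ and share a realizer, choose $b'\in B'$ over $b$.
  Then $(b',d)$ and $(b',d')$ share a realizer in $q^*D$, whence $d=d'$.
\end{proof}

\begin{lem}\label{thm:closure}
  Modest maps include the monomorphisms and are closed under composition.
  They are also closed under finite limits in each slice and under dependent products along arbitrary maps, so that $\pi_0$ satisfies~\ref{c1}.
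\end{lem}
\begin{proof}
  All these constructions are stable under pullback.
  So by descent and~\ref{r3}, we may assume in each case that the final codomain is an assembly, and use Lemma~\ref{thm:modest}.

  A subobject of an assembly is an assembly, and the fibers of its inclusion have at most one element.
  Hence monomorphisms are modest.
  Next let $D'\to D\to B$ be modest maps, so that $D$ and then $D'$ are assemblies.
  If two elements of $D'$ over the same point of $B$ share a realizer, then so do their images in $D$, since $D'\to D$ is tracked.
  Therefore the images are equal, and hence so are the elements.
  This proves closure under composition.
  Closure under finite limits follows, because a product in a slice is a composite of a pullback with one of the factors, and an equalizer is a monomorphism.

  Finally, let $f\colon D\to B$ be modest and let $g\colon B\to C$ be any map to an assembly.
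  Choose a cover $q\colon B'\to B$ by an assembly.
  Since $q^*$ is faithful, the unit $D\to\Pi_q q^*D$ is monic, and thus $\Pi_g D$ is a subobject of $\Pi_{gq}\,q^*D$.
  It suffices to show that the latter is modest over $C$.
  By~\ref{r2}, it is the assembly of pairs $(c,\sigma)$, where $\sigma$ is a tracked section of $q^*D$ over the fiber $B'_c$.
  Such a pair is realized by a realizer of $c$ together with an element tracking $\sigma$.
  If $e$ tracks two sections $\sigma$ and $\sigma'$, and $r$ realizes $b'\in B'_c$, then $e\cdot r$ realizes both $\sigma(b')$ and $\sigma'(b')$.
  As $q^*f$ is modest, we get $\sigma=\sigma'$.
\end{proof}

The map $\pi_0$ is separated, as is any map between assemblies.
A fiber of $\Gamma\pi_0$ is a set of disjoint nonempty subsets of $\cA$, so it is no larger than $\cA$.
Hence Theorem~\ref{thm:separated} applies with $\Lambda=\cA$, and gives a universe
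\[ U=\{\,S:P\nabla\cA\mid S\text{ is modest}\,\} \]
satisfying~\ref{c2p}.
By Lemma~\ref{thm:closure} and Theorem~\ref{thm:complete}, its full internal subcategory is strongly complete.
This category is not a preorder, because a two-element assembly with distinct realizers is modest and admits two different maps from the terminal object.
We have therefore reached our goal.

\begin{thm}\label{thm:main}
  For every nontrivial partial combinatory algebra $\cA$, the modest subobjects of $\nabla\cA$ form a strongly complete internal category in $\RT(\cA)$ that is not a preorder.
  Its universe classifies exactly the modest maps, and satisfies realignment along all monomorphisms.\qed
\end{thm}

Any map $V_0\to U$ classifying $\pi_0$ induces a full and faithful functor from $\bC(\pi_0)$ to this category, which is internally essentially surjective by the definition of $U$.
This is the weak equivalence mentioned in the introduction.
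Theorem~\ref{thm:cumulative} also applies, so $U$ contains $\Omega$ as a subuniverse.
Since $\Omega$ is not separated, this shows that no assembly could serve as the base of a generic modest map.

\section{Stack completions}
\label{sec:stacks}

It is natural to ask whether step~\ref{c2} can always be carried out in a realizability topos.
The question makes sense for any internal category $\bC$, using its \emph{stack completion} $\widehat{\bC}$ with respect to covers~\cite{bp}.
Recall that $\widehat{\bC}$ is a locally small stack containing the externalization of $\bC$ as a full subfibration, and that each of its objects comes from $\bC$ after passing to a cover.
When $\bC=\bC(\pi)$, it is the fibration $\Loc(\pi)$.

A fibration is \emph{small} if it is equivalent to an externalization.
In that case it has a generic object, corresponding to the identity map of the object of objects.
Conversely, a locally small fibration with a generic object $z$ over $Z$ is small: take $Z$ as the object of objects, and the object representing morphisms between the two pullbacks of $z$ to $Z\times Z$ as the object of arrows.
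Lawvere's \emph{axiom of stack completions} says that $\widehat{\bC}$ is always small.
It holds in Grothendieck toposes~\cite{bunge}.
In realizability toposes we obtain the following case of it, which includes all categories internal to assemblies.

\begin{thm}\label{thm:stack}
  If $\bC$ is an internal category in $\RT(\cA)$ such that $\bC_1\to\bC_0\times\bC_0$ is separated, then $\widehat{\bC}$ is small.
\end{thm}
\begin{proof}
  Let $I\mono\bC_1$ be the object of isomorphisms, and let $\pi\colon I\to\bC_0\times\bC_0$ be the restricted map, which is again separated.
  Choose $\Lambda$ as in Theorem~\ref{thm:separated}, and put $L=\bC_0\times\nabla\Lambda$.
  Let $Z$ be the object of triples consisting of an inhabited $S:PL$, a function $S\to\bC_0$, and a cocycle $S\times S\to I$ on this function.
  Thus a map $B\to Z$ is a subobject of $B\times L$ that covers $B$, together with a descent datum for $\bC$ on this cover.
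  Gluing the generic descent datum gives an object $z$ of $\widehat{\bC}$ over $Z$.

  Now let $x$ be any object of $\widehat{\bC}$ over $B$.
  By local smallness, there is an object $T\to B\times\bC_0$ of isomorphisms between $x$ and objects of $\bC$.
  Since $x$ comes from $\bC$ on a cover, the map $T\to B$ is a cover and $T\to B\times\bC_0$ lies in $\Loc(\pi)$.
  By Theorem~\ref{thm:separated}, the latter has a labeling in $\nabla\Lambda$, which makes $T$ a subobject of $B\times L$.
  Over $T$, the object $x$ is isomorphic to an object of $\bC$, so $x$ is glued from a descent datum on $T\to B$.
  This datum is a map $B\to Z$ along which $z$ pulls back to $x$.
  Hence $z$ is generic.
\end{proof}

The hypothesis of separation cannot be dropped, even for families of quotients of $2=1+1$.
To show this we work in $\Eff$, writing $N$ for its natural numbers object, in which $n$ is realized by $n$ alone.
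Fix a function $m\colon\mathbb{N}\to\mathbb{N}$ that is not bounded above by any total computable function.
Let $M\mono N\times N$ be the closed subobject of pairs $(k,n)$ with $n\ge m(k)$, and let $\varphi(k)$ be the formula $\exists n.\,(k,n)\in M$.
Then $\forall k.\,\varphi(k)$ does not hold in $\Eff$.
Indeed, since $N$ is projective, it would yield a morphism $N\to N$, that is, a total computable function, bounding $m$.

Let $\pi_1$ be the family over $N$ whose fiber at $k$ is the quotient of $2$ in which $0=1$ holds just when $\varphi(k)$ does.
We will construct twisted forms of $\pi_1$ from graphs, using a theorem of Erd\H{o}s and Hajnal~\cite{eh}: \emph{for every cardinal $\lambda$ and natural number $n$, there is a graph of chromatic number greater than $\lambda$ with no odd cycle of length less than $n$.}

\begin{thm}\label{thm:discrete}
  For every object $K$ of $\Eff$, some member of $\Loc(\pi_1)$ has no labeling in $K$.
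  Consequently, no class of maps containing $\Loc(\pi_1)$ has a generic member.
\end{thm}
\begin{proof}
  The second statement follows from the first, since the pullbacks of a map have labelings in its domain.
  For the first, choose a cover $Q\to K$ by an assembly.
  For each $k$, choose a graph $H_k$ of chromatic number greater than $|\Gamma Q|$ with no odd cycle of length less than $m(k)$.
  Then $H_k$ has no odd closed walk of length less than $m(k)$ either.

  Let $G$ be the assembly of all vertices of all the $H_k$, in which a vertex of $H_k$ has the single realizer $k$.
  Let $\kappa\colon G\to N$ send such a vertex to $k$.
  Let $W\mono G\times G\times N$ be the closed subobject of triples $(s,t,n)$ such that some walk of length $n$ leads from $s$ to $t$.
  By~\ref{r2}, inclusions between closed subobjects of assemblies can be checked on underlying sets.
  Hence the following hold internally:
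  \begin{gather*}
    W(s,s,0),\qquad W(s,t,n)\Rightarrow W(t,s,n)\wedge\kappa(s)=\kappa(t),\\
    W(s,t,n)\wedge W(t,u,n')\Rightarrow W(s,u,n+n'),\\
    W(s,s,2n+1)\Rightarrow(\kappa(s),2n+1)\in M.
  \end{gather*}
  By the first two lines, we can define equivalence relations on $G$ and $G\times 2$ by
  \begin{align*}
    s\sim t&\iff\exists n.\ W(s,t,n),\\
    (s,a)\sim(t,b)&\iff\exists n.\ W(s,t,n)\wedge\bigl(n\equiv a+b\ (\mathrm{mod}\ 2)\ \vee\ \varphi(\kappa(s))\bigr).
  \end{align*}
  Let $X$ and $Y$ be the respective quotients, and let $f\colon Y\to X$ be the projection.

  For $s:G$, the function $2\to Y_{[s]}$ sending $a$ to $[s,a]$ is surjective: if $W(s,t,n)$, then $[t,b]=[s,a]$ for $a\equiv n+b$.
  Moreover, we have
  \begin{equation}\label{eq:fiber}
    [s,0]=[s,1]\iff\varphi(\kappa(s)).
  \end{equation}
  Here the implication from right to left uses $W(s,s,0)$, and the converse holds because an odd closed walk at $s$ supplies a witness for $\varphi(\kappa(s))$.
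  So the pullback of $f$ to $G$ is the pullback of $\pi_1$ along $\kappa$, and $f\in\Loc(\pi_1)$.

  Suppose that $\ell\colon Y\to K$ were a labeling of $f$.
  By~\ref{r3} the object $G$ is projective, so the map $s\mapsto\ell[s,0]$ lifts to a morphism of assemblies $c\colon G\to Q$.
  Its underlying function colors the vertices of each $H_k$ with elements of $\Gamma Q$.
  Therefore each $H_k$ has an edge whose endpoints $\sigma(k)$ and $\tau(k)$ receive the same color.
  However these edges are chosen, $\sigma$ and $\tau$ are morphisms $N\to G$, both being tracked by the identity.
  We have $c\sigma=c\tau$, since these morphisms of assemblies have the same underlying function.
  We also have $W(\sigma(k),\tau(k),1)$ internally, since $W$ is closed.

  Now argue internally, for $k:N$.
  The elements $[\sigma(k),0]$ and $[\tau(k),0]$ lie in the same fiber of $f$ and have the same label, so they are equal.
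  On the other hand, the walk of length $1$ gives $[\sigma(k),1]=[\tau(k),0]$.
  Hence $[\sigma(k),0]=[\sigma(k),1]$, and $\varphi(k)$ follows by~\eqref{eq:fiber}.
  Thus $\forall k.\,\varphi(k)$ holds in $\Eff$, a contradiction.
\end{proof}

In particular, the stack completion of $\bC(\pi_1)$ is not small.
So the axiom of stack completions fails in $\Eff$, even though $\Eff$ has enough projectives.

The theorem also applies to the \emph{discrete} maps of~\cite{hrr}, those whose fibers are internally isomorphic to subquotients of $N$, since these include $\Loc(\pi_1)$.
Discrete maps and modest maps both form complete fibrations over $\Eff$, and each is the stack completion of an internal category.
By Theorems~\ref{thm:main} and~\ref{thm:discrete}, the fibration of modest maps is small, and the fibration of discrete maps is not.

\end{document}
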